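\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\newcommand{\dAM}{\mathsf{dAM}}
\newcommand{\dQIP}{\mathsf{dQIP}^{\mathrm{sh}}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Digits}{\mathbb{D}}
\newcommand{\Prop}{\mathcal{P}}
\newcommand{\rng}[1]{[#1)}
\newcommand{\row}{\mathit{row}}
\newcommand{\col}{\mathit{col}}
\newcommand{\mail}{\mathit{box}}
\newcommand{\hub}{\mathit{hub}}

\title{Digits in Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Separating Turns in Distributed Interactive Proofs}
\titlerunning{Digits in Certificates}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In a distributed interactive proof, the $n$ nodes of a network exchange short
messages with an untrusted prover in order to verify a property of that
network. In centralized complexity theory, any constant number of turns can be
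reduced to two. Whether this collapse carries over to networks has been open
since the model was introduced in 2018. We show that it does not. One graph
property has a three-turn proof with certificates of $O(\log n)$ bits, but
needs $\Omega(n\log n)$ bits with two turns. Another has a four-turn proof with
$O(\log n)$ bits, but needs $\Omega(\sqrt n)$ bits with three turns. The first
gap is optimal up to a logarithmic factor, and the second yields an exponential
advantage of quantum over classical three-turn proofs. Both results come from
reading the certificates of many nodes as the digits of one number, which
serves as an address into a random table.
\end{abstract}

%==============================================================================
\section{Introduction}
\label{sec:introduction}

This paper is concerned with a basic question about \emph{distributed
interactive proofs}: does it help to talk to the prover more often?

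In the centralized setting, the answer has been known since the 1980s. Babai
and Moran~\cite{Babai85,BM88} studied games in which a verifier, Arthur, tosses
public coins and a prover, Merlin, replies to them. They showed that any
constant number of turns can be reduced to two, that is, $\AM[k]=\AM[2]$ for
all $k\ge2$. Their simulation makes the messages polynomially longer, which is
harmless for a polynomial-time verifier.

The distributed counterpart of these games is due to Kol, Oshman, and
Saxena~\cite{KOS18}. It adds interaction to proof labeling schemes~\cite{KKP10}
and locally checkable proofs~\cite{GS16}. Arthur is now a network of $n$ nodes,
each of which tosses coins, receives certificates from Merlin, and finally
consults its neighbors. We write $\dAM[k](f)$ for the class of graph properties
that can be verified in $k$ turns with $O(f(n))$ bits per node. For $k=2,3,4$,
these classes are also known as $\mathsf{dAM}$, $\mathsf{dMAM}$, and
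$\mathsf{dAMAM}$. The case of greatest interest is $f(n)=\log n$, where a
certificate can hold a few identifiers. Here, two turns are much stronger than
one~\cite{KOS18}, and general compilers produce protocols with three or more
turns for many properties~\cite{NPY20}.

It has remained open whether those further turns are necessary. The question
goes back to~\cite{KOS18} and is the third of three questions posed by
Crescenzi, Fraigniaud, and Paz~\cite{CFP19}. They showed that three or four
turns with $\sigma$-bit certificates can be simulated by two turns with
$O(n\sigma^2)$-bit certificates. Le~Gall, Miyamoto, and Nishimura~\cite{LMN23}
later proved that quantum protocols do admit a turn reduction with constant
overhead, and pointed out that nothing similar is known for classical ones.
The available lower bounds do not decide the matter. Those for concrete
properties, such as symmetry, are at most
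logarithmic~\cite{KOS18,CFP19,FMORT19,MRR20}. They reveal differences between
protocols with very short certificates, but say nothing once $O(\log n)$ bits
are allowed. A counting argument in~\cite{CFP19}, modeled on~\cite{FFH21},
gives a linear lower bound. However, it applies to every constant number of
turns at once and therefore cannot tell them apart.

Our construction resembles an idea from the work of Bollig, Bouyer, and
Reiter~\cite{BBR19} on distributed register automata. If each node holds a
register of the size of an identifier, then the network as a whole holds one
number with $n$ digits in base~$n$. A leader can operate on that number even
though only a few digits can cross an edge at a time. In~\cite{BBR19}, this
provides a counter large enough to evaluate fixpoint formulas. In our protocols, such a
number has a different use, namely as an \emph{address} into a table with
exponentially many entries.

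\paragraph{Contributions.}

We consider graphs that store a number, one digit per node, far away from a
special node called the \emph{hub}. Merlin can deliver all digits to the
neighbors of the hub in a single turn. The hub then looks them up in a table
and thereby evaluates an arbitrary function. Checking the delivery takes two
further turns. By contrast, a two-turn protocol is confined to what can cross a
narrow cut, and such protocols are too few to cover all tables. This separates
two turns from three.

To separate three turns from four, we make the digits so long that Merlin
cannot deliver them. Arthur first compresses them by a random ring
homomorphism. The table is now the list of coefficients of a random polynomial,
so the hub can still use the compressed digits. A three-turn protocol would
have to cover a level set of that polynomial by a limited number of sets with
short descriptions, and we show that no large set of this kind fits inside a
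level set.

Several ingredients are borrowed. Checking a copy by summing fingerprints along
the network is standard in the area~\cite{KOS18,NPY20}. We reduce randomness by
Newman's sampling argument~\cite{Newman91}. Testing an algebraic identity in a
random quotient also drives the separation of Chattopadhyay, Lovett, and
Vinyals~\cite{CLV19} in communication complexity. Playing a random low-degree
polynomial against all large sets with short descriptions follows the
depth-three circuit lower bound of Impagliazzo, Paturi, and Zane~\cite{IPZ01}.

The paper is devoted to the following theorem.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(a)] For every computable $\sigma\colon\mathbb N\to\mathbb N$ with
  $\log n\le\sigma(n)\le n$, there is a decidable graph property in
  $\dAM[3](\sigma)$ for which every two-turn protocol needs certificates of
  $\Omega(n\,\sigma(n))$ bits.
\item[(b)] There is a decidable graph property in $\dAM[4](\log n)$ for which
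  every three-turn protocol needs certificates of $\Omega(\sqrt n)$ bits.
\end{enumerate}
The lower bounds hold even if the nodes share unlimited randomness and exchange
messages of unlimited size for any constant number of rounds. In particular,
whenever $f(n)\ge\log n$ and $f(n)=o(\sqrt n)$,
\[
  \dAM[2](f)\;\subsetneq\;\dAM[3](f)\;\subsetneq\;\dAM[4](f).
\]
\end{theorem}

Part~(a) shows that the factor~$n$ in the simulation of~\cite{CFP19} cannot be
avoided. Part~(b) has a consequence for quantum protocols. Let $\dQIP[3](f)$ be
the class of properties that have a three-turn distributed quantum interactive
proof with shared randomness and messages of $O(f(n))$ qubits. Theorem~2
of~\cite{LMN23} states that $\dAM[k](f)\subseteq\dQIP[3](f)$ for every constant
$k\ge3$. Taking $k=4$ gives the following.

\begin{corollary}
\label{cor:quantum}
There is a graph property in $\dQIP[3](\log n)$ for which every classical
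three-turn Arthur--Merlin protocol, with or without shared randomness, needs
certificates of $\Omega(\sqrt n)$ bits.
\end{corollary}

Quantum advantages were previously known for non-interactive
certification~\cite{FLNP21,JM26}. For interactive proofs, the turn reduction
of~\cite{LMN23} was evidence of an advantage, and Corollary~\ref{cor:quantum}
turns it into a separation.

We fix notation in Section~\ref{sec:preliminaries} and define protocols in
Section~\ref{sec:protocols}. Section~\ref{sec:sets} introduces our graphs
together with a combinatorial notion of simple set, and
Section~\ref{sec:translating} relates that notion to protocols. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:separating} and discuss what remains
open in Section~\ref{sec:conclusion}.

%==============================================================================
\section{Preliminaries}
\label{sec:preliminaries}

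We write $\rng{k}$ for $\{0,\dots,k-1\}$, and logarithms are in base~$2$.
Graphs are finite, simple, undirected, connected, and unlabeled. A \emph{graph
property} is a set of graphs closed under isomorphism. The letter~$n$ always
denotes the number of nodes.

Let $\F_2[z]$ be the ring of polynomials in one variable over the field with
two elements. It is an integral domain. We identify a string of $d$ bits with
a polynomial of degree less than~$d$. If $\F$ is a finite field of
characteristic~$2$ and $\alpha\in\F$, then substituting $\alpha$ for~$z$ is a
ring homomorphism from $\F_2[z]$ to~$\F$. A nonzero polynomial of degree at
most~$k$ has at most $k$ roots in~$\F$. A monomial in the variables
$X_0,\dots,X_{m-1}$ is \emph{multilinear} if it is a product of distinct
variables, possibly the empty product~$1$.

We use Hoeffding's inequality~\cite{Hoeffding63} in the following form. The
average of $T$ independent $0/1$ variables with mean~$p$ differs from~$p$ by
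$1/6$ or more with probability at most $2e^{-T/18}$.

%==============================================================================
\section{Distributed Arthur--Merlin protocols}
\label{sec:protocols}

A protocol runs on a graph whose nodes know~$n$ and carry distinct identifiers
of $O(\log n)$ bits. (Our logarithmic protocols only need a polynomial upper
bound on~$n$; see Remark~\ref{rem:size}.) As usual in this
model~\cite{KOS18,CFP19,LMN23}, local computation is free of charge.

\begin{definition}[Protocol]
\label{def:protocol}
A \emph{$k$-turn protocol} consists of $k$ turns that alternate between Arthur
and Merlin, with Merlin playing last. In a turn of Arthur, every node draws a
uniformly random string and shows it to Merlin. In a turn of Merlin, every node
receives a \emph{certificate}, which may depend on the graph, the identifiers,
and all strings drawn so far. Afterwards, each node broadcasts one message to
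its neighbors and then accepts or rejects. The message and the decision are
computable functions of the information available to the node.
\end{definition}

A protocol \emph{decides} a property~$\Prop$ if two conditions hold for every
graph~$G$ and every assignment of identifiers. If $G\in\Prop$, then some
strategy of Merlin makes all nodes accept with probability at least~$2/3$. If
$G\notin\Prop$, then no strategy does so with probability greater than~$1/3$.
The class $\dAM[k](f)$ consists of the properties decided by a $k$-turn
protocol whose random strings, certificates, and messages have $O(f(n))$ bits.
Since a first turn can be ignored, $\dAM[k](f)\subseteq\dAM[k+1](f)$.

The literature contains several variants of this definition. To cover them at
once, we prove our lower bounds for a more generous one.

\begin{definition}[Liberal protocol]
\label{def:liberal}
A \emph{liberal protocol} of \emph{radius} $r\ge1$ and \emph{size}~$b$ has
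turns as in Definition~\ref{def:protocol}. Each certificate has $b=b(n)$ bits,
while the random strings may have any finite length depending on~$n$. The
decision of a node~$v$ is an arbitrary function of~$n$, the identifier of~$v$,
the random strings of \emph{all} nodes, and the following data for every node
at distance at most~$r$ from~$v$: its identifier, the identifiers of its
neighbors, and its certificates.
\end{definition}

After padding its certificates to a common length, an ordinary protocol is a
liberal one of radius~$1$. Shared randomness that is shown to Merlin does not
change this, and $r$ rounds of unlimited communication amount to radius~$r$.

%==============================================================================
\section{Chained graphs and simple sets}
\label{sec:sets}

All our graphs are paths with additional edges. Their shape is governed by a
\emph{layout}, which is a computable map assigning to each $n\ge n_0$ positive
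integers $t,g,d$ such that
\[
  d\le g \qquad\text{and}\qquad 12\,tg\le n .
\]
Fix a layout and some $n\ge n_0$, and put $m=tg$. A \emph{digit} is a
polynomial in $\F_2[z]$ of degree less than~$d$. We write $\Digits$ for the set
of digits and $\Omega=\Digits^m$ for the set of \emph{words}. A word
$u=(u_0,\dots,u_{m-1})$ is divided into $t$ \emph{blocks}
$u^{(i)}=(u_{ig},\dots,u_{ig+g-1})\in\Digits^g$, where $i\in\rng{t}$.

\begin{definition}[Chained graph]
\label{def:graph}
For $0\le i\le t$, let $o_i=n-8tg-2g-2+6gi$, and note that $o_0\ge0$. For
$i\in\rng{t}$, $j\in\rng{g}$, $l\in\rng{d}$, and $a\in\rng{m}$, define
\begin{alignat*}{2}
  \row(ig+j)&=o_i+2g+2j, &\qquad\quad \mail(a)&=o_t+2g+2a,\\
  \col(i,l)&=o_i+4g+2l,  & \hub&=o_t+2g+2m=n-2 .
\end{alignat*}
The \emph{chained graph} $G_n(u)$ of a word~$u$ has node set $\rng{n}$. It
contains the \emph{path edges} $\{p,p+1\}$ for $p\in\rng{n-1}$, and the
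following \emph{chords}:
\begin{itemize}
\item $\{\row(ig+j),\col(i,l)\}$ whenever the coefficient of $z^l$ in
  $u_{ig+j}$ is~$1$;
\item $\{\mail(a),\hub\}$ for all $a\in\rng{m}$.
\end{itemize}
\end{definition}

Thus, each block is written as a bipartite graph between $g$ \emph{rows} and
$d$ \emph{columns}, and the hub is adjacent to one \emph{mailbox} per digit.
The nodes $o_i,\dots,o_i+2g-1$ form the $i$-th \emph{gap}. They have no chords,
and no chord passes over them.

\begin{lemma}
\label{lem:rigid}
Every isomorphism from $G_n(u)$ to $G_n(u')$ is the identity map. In
particular, one exists only if $u=u'$.
\end{lemma}

\begin{proof}
The nodes $0$ and $n-1$ have degree~$1$, so they are the ends of every
Hamiltonian path. Such a path therefore uses all edges at nodes of degree at
most~$2$. The endpoints of chords all have the parity of~$n$, so each path edge
has an endpoint of degree at most~$2$. Hence $0,1,\dots,n-1$ is the only
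Hamiltonian path, and an isomorphism either fixes it or reverses it. Reversal
is impossible, because node~$1$ has degree~$2$ and node $n-2$ has degree
$m+2$. \qed
\end{proof}

Now let $Y=(Y_n)_{n\ge n_0}$ be a family in which each $Y_n$ is a set of words
for the parameters assigned to~$n$. We denote by $\Prop_Y$ the property of
being isomorphic to $G_n(u)$ for some $n\ge n_0$ and $u\in Y_n$. By
Lemma~\ref{lem:rigid}, we have $G_n(u)\in\Prop_Y$ if and only if $u\in Y_n$. If
$Y$ is computable, then $\Prop_Y$ is decidable.

Next, we describe the sets of words that can be recognized when little
information crosses each gap. From now on, let $T=18n^2$.

\begin{definition}[Simple set]
\label{def:simple}
A \emph{chain} of \emph{width}~$W$ is a family of relations
$C_i(x)\subseteq\rng{W}\times\rng{W}$, one for each $i\in\rng{t}$ and
$x\in\Digits^g$. It \emph{accepts} a word~$u$ if there are
$q_0,\dots,q_t\in\rng{W}$ with $(q_i,q_{i+1})\in C_i(u^{(i)})$ for all
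$i\in\rng{t}$. A set $S\subseteq\Omega$ is \emph{$W$-simple} if there are $T$
chains of width~$W$ such that $S$ consists of the words accepted by more than
half of them.
\end{definition}

A $W$-simple set is also $W'$-simple for all $W'\ge W$. Since a chain is
described by $t\,2^{gd}\,W^2$ bits, the number of $W$-simple sets is at most
\begin{equation}
  2^{\,T\,t\,2^{gd}\,W^2}. \label{eq:count}
\end{equation}

The next lemma is Newman's argument~\cite{Newman91}, stated for chains.

\begin{lemma}
\label{lem:sample}
Consider a probability distribution on chains of width~$W$, and let $p(u)$ be
the probability that a random chain accepts~$u$. There is a $W$-simple set that
contains every word with $p(u)\ge2/3$ and no word with $p(u)\le1/3$.
\end{lemma}

\begin{proof}
Draw $T$ chains independently. For a fixed word~$u$, the fraction of them that
accept~$u$ differs from $p(u)$ by $1/6$ or more with probability at most
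$2e^{-n^2}$. There are $2^{md}\le2^{n^2}$ words, and $2\,(2/e)^{n^2}<1$ because
$n\ge12$. So for some choice of chains, all differences are less than~$1/6$.
The majority of these chains defines the desired set. \qed
\end{proof}

\begin{example}[Equality]
\label{ex:equality}
Let $t=2$, and let $H$ be a random $\F_2$-linear map from $\Digits^g$ to
$\F_2^2$, whose four values we identify with $\rng{4}$. The chain given by
$C_0(x)=\{(0,H(x))\}$ and $C_1(x)=\{(H(x),0)\}$ always accepts if
$u^{(0)}=u^{(1)}$, and otherwise accepts with probability~$1/4$. By
Lemma~\ref{lem:sample}, the set of words with two equal blocks is $4$-simple.
A simple set therefore need not contain any product of two sets with more than
one element. This is why we will count simple sets instead of cutting and
pasting graphs. \qed
\end{example}

%==============================================================================
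\section{Translating between protocols and sets}
\label{sec:translating}

We first explain which families~$Y$ give rise to short proofs (the full proof
is in Appendix~\ref{app:sets-to-protocols}).

\begin{proposition}
\label{prp:sets-to-protocols}
Fix a layout and a computable family~$Y$.
\begin{enumerate}
\item[(a)] The property $\Prop_Y$ lies in $\dAM[3](d+\log n)$.
\item[(b)] Suppose that one can compute from~$n$ a polynomial
  $Q_n(X_0,\dots,X_{m-1})$ with coefficients in $\F_2[z]$ such that
  $Y_n=\{u\in\Omega\mid Q_n(u)=0\}$, and such that $Q_n(u)$ has degree at most
  $n^2$ in~$z$ for all $u\in\Omega$. Then $\Prop_Y$ lies in $\dAM[4](\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}[sketch]
Merlin numbers the nodes, which lets each row read its digit from the numbers
of its neighbors. For~(a), he also writes a copy of digit~$u_a$ into
mailbox~$a$. Arthur then draws a field element~$\beta$, and Merlin supplies
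partial sums along the path. These prove that the digits and their copies give
the same value when they are used as coefficients of a polynomial in~$\beta$.
The hub looks up the contents of the mailboxes in~$Y_n$.

For~(b), Arthur opens with a random element~$\alpha$ of a field of polynomial
size. The rest is as before, except that Merlin delivers the short values
$u_a(\alpha)$. From these, the hub computes the value of $Q_n(u)$
at~$\alpha$, which is unlikely to vanish unless $Q_n(u)=0$. \qed
\end{proof}

In the other direction, a protocol with few turns forces $Y_n$ to be built from
simple sets (the full proof is in Appendix~\ref{app:protocols-to-sets}).

\begin{proposition}
\label{prp:protocols-to-sets}
Suppose that a liberal protocol of radius~$r$ and size~$b$ decides~$\Prop_Y$.
Let $n\ge n_0$ be such that $r\le g$, and put $W=2^{2rb}$.
\begin{enumerate}
\item[(a)] If the protocol has two turns, then $Y_n$ is $W$-simple.
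\item[(b)] If it has three turns, then $Y_n$ is a union of at most $2^{nb}$
  sets that are $W$-simple.
\end{enumerate}
\end{proposition}

\begin{proof}[sketch]
Fix Merlin's opening certificates, if there are any, and Arthur's coins. The
last certificates of $2r$ consecutive nodes in each gap are then the only link
between the two sides of that gap. So the words on which Merlin can win form
the set accepted by a chain of width~$W$. Letting the coins vary and applying
Lemma~\ref{lem:sample} gives one simple set for each opening. \qed
\end{proof}

%==============================================================================
\section{Separating the turns}
\label{sec:separating}

It remains to find sets of words to which
Proposition~\ref{prp:sets-to-protocols} applies and which violate the
conclusion of Proposition~\ref{prp:protocols-to-sets}. For the first part of
the theorem, an arbitrary table is allowed, so plain counting suffices.

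\begin{proof}[of Theorem~\ref{thm:main}(a)]
Take the layout $t=2$, $g=\lfloor n/24\rfloor$, and $d=\min\{\sigma(n),g\}$, so
that $gd=\Theta(n\,\sigma(n))$. Let $W_0=2^{\lfloor gd/4\rfloor}$, and choose
$n_0$ so that $2T<2^{gd/2}$ for all $n\ge n_0$. By~\eqref{eq:count}, the number
of $W_0$-simple sets is at most
\[
  2^{\,2T\,2^{3gd/2}}\;<\;2^{\,2^{2gd}},
\]
and the right-hand side is the number of subsets of~$\Omega$. Let $Y_n$ be the
lexicographically first subset that is not $W_0$-simple. It can be found by
exhaustive search, so $\Prop_Y\in\dAM[3](\sigma)$ by
Proposition~\ref{prp:sets-to-protocols}(a).

If a liberal two-turn protocol of constant radius~$r$ and size~$b$ decides
$\Prop_Y$, then $Y_n$ is $2^{2rb}$-simple for all large~$n$, by
Proposition~\ref{prp:protocols-to-sets}(a). Hence
$2rb>\lfloor gd/4\rfloor$, that is, $b=\Omega(n\,\sigma(n))$. \qed
\end{proof}

For the second part, we need to know that a random polynomial stays random on
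every large set of words. The following lemma is a variant of the Sauer--Shelah
lemma~\cite{Sauer72}, and we prove it by the same induction. Rank bounds of
this kind are a familiar tool in the study of random polynomials~\cite{BHL12}.
Put
\[
  V(m,h)=\sum_{0\le j<h}\binom{m}{j}\,(2^d-1)^j\;\le\;2^{m+hd}.
\]

\begin{lemma}
\label{lem:rank}
Let $m,h\ge0$ and $S\subseteq\Digits^m$ with $|S|>V(m,h)$. Then there are $2^h$
multilinear monomials of degree at most~$h$ that are linearly independent
over~$\F_2$ as functions from $S$ to $\F_2[z]$.
\end{lemma}

\begin{proof}
If $h=0$, then $S$ is nonempty and the monomial~$1$ will do. For $h\ge1$, we
use induction on~$m$. The case $m=0$ is vacuous, as $V(0,h)=1$.

So let $m,h\ge1$. Let $S'$ be the projection of~$S$ to the first $m-1$
coordinates, and let $S''\subseteq S'$ consist of the points that have at least
two extensions in~$S$. We have
\begin{align*}
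  |S|&\le|S'|+(2^d-1)\,|S''|,\\
  V(m,h)&=V(m-1,h)+(2^d-1)\,V(m-1,h-1),
\end{align*}
where the second line follows from Pascal's rule. Therefore $|S'|>V(m-1,h)$ or
$|S''|>V(m-1,h-1)$.

In the first case, we obtain $2^h$ monomials that are independent on~$S'$, and
hence on~$S$. In the second case, we obtain $2^{h-1}$ monomials~$M_j$ of degree
at most $h-1$ in $X_0,\dots,X_{m-2}$ that are independent on~$S''$. We claim
that the $2^h$ monomials $M_j$ and $X_{m-1}M_j$ are independent on~$S$. Suppose
that $A+X_{m-1}B$ vanishes on~$S$, where $A$ and $B$ are $\F_2$-linear
combinations of the~$M_j$. Every $x\in S''$ has two extensions by digits
$c\ne c'$, and so
\[
  A(x)+c\,B(x)=A(x)+c'B(x)=0 .
\]
Since $\F_2[z]$ is an integral domain, this gives $B(x)=0$ and then $A(x)=0$.
By independence on~$S''$, all coefficients of $A$ and $B$ are zero. \qed
\end{proof}

We now fix the layout
\[
  g=d=\bigl\lfloor\sqrt{n/192}\,\bigr\rfloor,\qquad t=16g .
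\]
It satisfies $m=16g^2$ and $12tg\le n$. There are $2^{16g^3}$ words but only
$2^{g^2}$ possible blocks, which keeps the bound~\eqref{eq:count} small. Choose
$n_0$ so that for all $n\ge n_0$,
\begin{equation}
  g\ge5,\qquad n\le256g^2,\qquad Tt+4g^3<2^{g^2}. \label{eq:large}
\end{equation}
Let $h=4g^2$ and $W_0=2^{g^2}$. We call a set of words \emph{large} if it has
at least $2^{8g^3}$ elements. Let $\mathcal M$ be the set of all $\F_2$-linear
combinations of multilinear monomials of degree at most~$h$ in
$X_0,\dots,X_{m-1}$. For $P\in\mathcal M$ and $u\in\Omega$, the value $P(u)$
has degree less than $hd=4g^3$. Hence all these values lie in a fixed set of
$2^{4g^3}$ polynomials.

\begin{proposition}
\label{prp:polynomial}
For every $n\ge n_0$, there is a polynomial $P\in\mathcal M$ that is not
constant on any large $W_0$-simple set.
\end{proposition}

\begin{proof}
Choose $P\in\mathcal M$ by drawing its coefficients independently and
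uniformly. Fix a large set~$S$ and a value $c\in\F_2[z]$. As $g\ge5$, we have
\[
  |S|\;\ge\;2^{8g^3}\;>\;2^{16g^2+4g^3}\;=\;2^{m+hd}\;\ge\;V(m,h).
\]
Lemma~\ref{lem:rank} thus provides $2^h$ monomials that are independent on~$S$.
Once the coefficients of all other monomials are fixed, at most one choice of
the remaining $2^h$ coefficients makes $P$ equal to~$c$ throughout~$S$. So this
event has probability at most $2^{-2^h}$.

There are $2^{4g^3}$ relevant values~$c$, and by~\eqref{eq:count} there are at
most $2^{Tt\,2^{3g^2}}$ sets that are $W_0$-simple. By~\eqref{eq:large},
\[
  4g^3+Tt\,2^{3g^2}\;\le\;(4g^3+Tt)\,2^{3g^2}\;<\;2^{4g^2}\;=\;2^h .
\]
A union bound now shows that, with positive probability, $P$ is constant on no
large $W_0$-simple set. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
Let $P_n$ be the lexicographically first polynomial with the property stated in
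Proposition~\ref{prp:polynomial}, and let $c_n$ be the first of its most
frequent values on~$\Omega$. Both can be found by exhaustive search. Put
\[
  Q_n=P_n-c_n \qquad\text{and}\qquad Y_n=\{u\in\Omega\mid Q_n(u)=0\}.
\]
Every $Q_n(u)$ has degree less than $4g^3\le n^2$. By
Proposition~\ref{prp:sets-to-protocols}(b), we have
$\Prop_Y\in\dAM[4](\log n)$.

Suppose that a liberal three-turn protocol of radius~$r$ and size~$b$
decides~$\Prop_Y$, and that $r\le g$ and $b\le g/64$ for some $n\ge n_0$. Then
$2rb\le g^2$, and $nb\le4g^3$ by~\eqref{eq:large}. By
Proposition~\ref{prp:protocols-to-sets}(b), the set $Y_n$ is a union of at most
$2^{4g^3}$ sets that are $W_0$-simple. On the other hand, the choice of~$c_n$
gives
\[
  |Y_n|\;\ge\;2^{16g^3}/\,2^{4g^3}\;=\;2^{12g^3}.
\]
So one of those sets is large. Since $P_n$ equals $c_n$ on it, this contradicts
the choice of~$P_n$. Hence $b>g/64=\Omega(\sqrt n)$ for all large~$n$. \qed
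\end{proof}

The strict inclusions in Theorem~\ref{thm:main} follow from part~(a) with
$\sigma(n)=\lceil\log n\rceil$ and from part~(b). Note that the last proof even
allows the radius to grow up to $g=\Theta(\sqrt n)$.

%==============================================================================
\section{Conclusion}
\label{sec:conclusion}

We have shown that distributed Arthur--Merlin protocols with short certificates
collapse neither to two turns nor to three. In both cases, giving up one turn
can raise the certificate size from logarithmic to polynomial. The turn
reduction available to quantum protocols thus has no classical analogue at
three turns.

We have not shown that the hierarchy is infinite, and our method stops at four
turns. When Merlin speaks first, each of his openings yields a simple set that
contains only positive instances. When Arthur speaks first, fixing his coins
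introduces errors, and the resulting simple sets may all contain many negative
instances. Is $\dAM[5](\log n)$ larger than $\dAM[4](\log n)$? A more modest
task is to determine the cost of going from four turns to three. For
logarithmic certificates, it lies between $\Omega(\sqrt n)$ and the
$O(n\log^2n)$ bits given by~\cite{CFP19}.

Finally, our properties are decidable but far from explicit, and the hub
consults a table of exponential size. There is a known obstacle to changing
this. By Lemma~\ref{lem:sample}, a set of two-block words is $2^{c}$-simple if
it has a two-party Arthur--Merlin communication protocol of cost~$c$. An
explicit set that is not $W$-simple for any polynomial~$W$ would therefore give
a superlogarithmic lower bound in that model, and none is known for an explicit
function~\cite{Gavinsky21,Watson26}. It would be interesting to find a natural
graph property that separates two turns from three by other means.

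%==============================================================================
%==============================================================================
\appendix

\section{From sets to protocols}
\label{app:sets-to-protocols}

Here we prove Proposition~\ref{prp:sets-to-protocols}. The two protocols differ
only in a few places, so we describe them together. If $n<n_0$, all nodes
reject. Otherwise, they work in a fixed field~$\F$ with $2^\lambda$ elements,
where $\lambda=\max\{d,\lceil3\log n\rceil\}$ in case~(a) and
$\lambda=\lceil3\log n\rceil$ in case~(b).

\subsection{The protocol}

The turns are as follows. The first one is omitted in case~(a), as is
everything that mentions~$\alpha$.

\begin{enumerate}
\item \emph{Arthur.} Every node~$v$ draws $\alpha_v\in\F$ uniformly.
\item \emph{Merlin.} Every node~$v$ receives a \emph{name} in $\rng{n}$ and two
  elements $\alpha(v),y(v)\in\F$.
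\item \emph{Arthur.} Every node~$v$ draws $\beta_v\in\F$ uniformly.
\item \emph{Merlin.} Every node~$v$ receives two elements
  $\beta(v),s(v)\in\F$.
\end{enumerate}

Each node then broadcasts its certificates and runs
Algorithm~\ref{algo:tests}. Random strings, certificates, and messages all have
$O(\lambda)$ bits, as required.

The tests use the following notation. The node named $\row(a)$ can read a
digit~$u_a$ from the names of its neighbors, as in Definition~\ref{def:graph}.
It derives from this digit an element $e_a\in\F$. In case~(a), $e_a$ is the
image of~$u_a$ under a fixed injection from $\Digits$ to~$\F$, which exists
because $\lambda\ge d$. In case~(b), $e_a$ is the value of~$u_a$
at~$\alpha(v)$. We write $y_a$ for the element $y(v)$ held by the node named
$\mail(a)$. For $\alpha\in\F$, we write $Q_n^{\alpha}$ for the polynomial
over~$\F$ obtained by substituting $\alpha$ for~$z$ in the coefficients
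of~$Q_n$.

\begin{algorithm}[t]
\caption{\; Tests of a node $v$ named $p$, which accepts if all of them succeed}
\label{algo:tests}
\begin{description}
\item[Shape.] The neighbors of $v$ have distinct names. These include $p-1$ if
  $p>0$, and $p+1$ if $p<n-1$. The remaining names are
  \begin{itemize}
  \item columns of block $i$, if $p$ is a row of block $i$;
  \item rows of block $i$, if $p$ is a column of block $i$;
  \item exactly the hub, if $p$ is a mailbox;
  \item exactly the $m$ mailboxes, if $p$ is the hub.
  \end{itemize}
  In all other cases, there are no remaining names.
\item[Coins.] All neighbors $v'$ satisfy $\alpha(v')=\alpha(v)$ and
  $\beta(v')=\beta(v)$. If $p=0$, then $\alpha(v)=\alpha_v$ and
  $\beta(v)=\beta_v$.
\item[Sum.] Let $\gamma=e_a\,\beta(v)^a$ if $p=\row(a)$, let
  $\gamma=y_a\,\beta(v)^a$ if $p=\mail(a)$, and let $\gamma=0$ otherwise. If
  $p=0$, then $s(v)=\gamma$. If $p>0$, then $s(v)=s(v')+\gamma$, where $v'$ is
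  the neighbor named $p-1$. If $p=n-1$, then moreover $s(v)=0$.
\item[Table.] If $p$ is the hub, then in case~(a), $(y_0,\dots,y_{m-1})$ is the
  image of a word in $Y_n$; in case~(b),
  $Q_n^{\alpha(v)}(y_0,\dots,y_{m-1})=0$.
\end{description}
\end{algorithm}

Since substitution is a ring homomorphism, every word~$u$ satisfies
\begin{equation}
  Q_n^{\alpha}\bigl(u_0(\alpha),\dots,u_{m-1}(\alpha)\bigr)
  =\bigl(Q_n(u)\bigr)(\alpha). \label{eq:hom}
\end{equation}

\subsection{Correctness of the protocol}

Suppose first that the graph is isomorphic to $G_n(u)$ with $u\in Y_n$. Merlin
names the nodes according to the isomorphism, distributes the coins of the node
named~$0$, sets $y_a=e_a$, and provides the correct partial sums. The last sum
is $\sum_a(e_a+y_a)\beta^a$, which is zero in characteristic~$2$. The table
test succeeds by definition in case~(a), and by~\eqref{eq:hom} in case~(b).
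Thus all nodes accept with probability~$1$.

Now suppose that the graph~$G$ is not in~$\Prop_Y$. If all shape tests succeed,
then every name in $\rng{n}$ occurs, because from any node we can walk down to
name~$0$ and up to name $n-1$. As there are $n$ nodes, the naming is a
bijection. The rest of the shape test then says that it is an isomorphism from
$G$ to some $G_n(u)$.

If $G$ is not isomorphic to a chained graph, it is therefore always rejected.
Otherwise, Lemma~\ref{lem:rigid} shows that exactly one naming passes the shape
tests. In particular, the word $u\notin Y_n$ and the node~$v_0$ named~$0$ are
determined by~$G$, and Merlin cannot choose them after seeing the coins. Put
$\alpha=\alpha_{v_0}$ and $\beta=\beta_{v_0}$. If all nodes accept, then the
coin tests force all of them to use these two values, and the sum tests give
\begin{equation}
  \sum_{a\in\rng{m}}(e_a+y_a)\,\beta^a=0 . \label{eq:sum}
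\end{equation}
The elements $e_a$ and $y_a$ are fixed before $\beta$ is drawn. If
$y_a\ne e_a$ for some~$a$, then \eqref{eq:sum} holds with probability at most
$m/|\F|$. If instead $y_a=e_a$ for all~$a$, then in case~(a) the hub rejects.
In case~(b), by~\eqref{eq:hom}, it accepts only if $\alpha$ is a root of the
nonzero polynomial $Q_n(u)$. The probability of that event is at most
$n^2/|\F|$. Altogether, $G$ is accepted with probability at most
\[
  \frac{m+n^2}{|\F|}\;\le\;\frac2n\;<\;\frac13 .
\]
This proves Proposition~\ref{prp:sets-to-protocols}. \qed

\begin{remark}
\label{rem:size}
For certificates of logarithmic size, it suffices that the nodes know a
bound~$N$ with $n\le N\le n^{O(1)}$. They take $\lambda=\lceil3\log N\rceil$.
Together with the names, Merlin announces a number $n'\le N$ to be used in
place of~$n$, and an identifier. Neighbors check that they received the same
announcement, and a node named~$0$ checks that the identifier is its own. Then
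exactly one node is named~$0$. A node named $p+1$ has a neighbor named~$p$, and
a node named $p<n'-1$ has exactly one neighbor named $p+1$. By induction, each
name in $\rng{n'}$ occurs exactly once, so $n'=n$. The analysis then proceeds
as above.
\end{remark}

%==============================================================================
\section{From protocols to sets}
\label{app:protocols-to-sets}

Here we prove Proposition~\ref{prp:protocols-to-sets}. We run the given
protocol on the graphs $G_n(u)$, with identifiers that depend only on the
numbering of the nodes. We regard a two-turn protocol as one with three turns
in which Merlin has only one possible opening.

\subsection{Cutting the graph}

For $1\le i\le t$, let $Z_i=\{o_i,\dots,o_i+2r-1\}$. Since $r\le g$, this set
lies in the $i$-th gap. Let $Z_0=Z_{t+1}=\emptyset$. We cut the path in the
middle of each of $Z_1,\dots,Z_t$, which partitions the nodes into
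\begin{align*}
  N_0&=\{0,\dots,o_1+r-1\},\\
  N_i&=\{o_i+r,\dots,o_{i+1}+r-1\}\qquad\text{for }0<i<t,\\
  N_t&=\{o_t+r,\dots,n-1\}.
\end{align*}
Put $I_i=N_i\setminus(Z_i\cup Z_{i+1})$. The sets $I_0,\dots,I_t$ and
$Z_1,\dots,Z_t$ also form a partition of the nodes.

No chord passes over a gap or ends in one. So a walk that starts in $N_i$ and
leaves $Z_i\cup I_i\cup Z_{i+1}$ must first visit all $r$ nodes of
$Z_i\setminus N_i$ or all $r$ nodes of $Z_{i+1}\setminus N_i$. Consequently,
every node at distance at most~$r$ from~$N_i$ lies in
$Z_i\cup I_i\cup Z_{i+1}$. For $i<t$, the neighbors of the nodes in this set
depend on~$u$ only through the block~$u^{(i)}$. For $i=t$, they do not depend
on~$u$ at all.

\subsection{Constructing the chains}

Fix an opening~$w$ of Merlin and an outcome~$\rho$ of all of Arthur's coins. By
the above, the decisions of the nodes in~$N_i$ are now determined by the last
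certificates on $Z_i\cup I_i\cup Z_{i+1}$ and, if $i<t$, by~$u^{(i)}$. We
identify $\rng{W}$ with the $2^{2rb}$ ways of assigning last certificates to
$2r$ consecutive nodes.

Define a chain $C^{w,\rho}$ as follows. For $i\in\rng{t}$ and $x\in\Digits^g$,
the pair $(q,q')$ belongs to $C^{w,\rho}_i(x)$ if there are last certificates
for~$I_i$ that make all nodes of $N_i$ accept when $u^{(i)}=x$, the set $Z_i$
receives~$q$, and the set $Z_{i+1}$ receives~$q'$. For $i=0$, the value~$q$ is
ignored. For $i=t-1$, we additionally require that there are last certificates
for~$I_t$ that make all nodes of $N_t$ accept when $Z_t$ receives~$q'$.

The sets $I_i$ are disjoint, so their certificates can be chosen independently.
It follows that $C^{w,\rho}$ accepts~$u$ if and only if, after $w$ and~$\rho$,
Merlin has a last move that makes all nodes of $G_n(u)$ accept. His best
probability of success after opening with~$w$ is therefore
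\[
  p_w(u)=\Pr_\rho\bigl[\,C^{w,\rho}\text{ accepts }u\,\bigr].
\]

By Lemma~\ref{lem:sample}, there is a $W$-simple set~$S_w$ that contains every
word with $p_w(u)\ge2/3$ and no word with $p_w(u)\le1/3$. If $u\in Y_n$, then
$G_n(u)\in\Prop_Y$, so $p_w(u)\ge2/3$ for some~$w$. If $u\notin Y_n$, then
$G_n(u)\notin\Prop_Y$ by Lemma~\ref{lem:rigid}, so $p_w(u)\le1/3$ for all~$w$.
Hence
\[
  Y_n=\bigcup_w S_w .
\]
There is one opening in the case of two turns, and there are $2^{nb}$ in the
case of three. This proves Proposition~\ref{prp:protocols-to-sets}. \qed

\end{document}
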